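\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\V}{\mathcal V}
\newcommand{\RR}{\mathcal R}
\newcommand{\LL}{\mathcal L}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The affine geometry of P\'olya's shires}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\o gvad, Shapiro, Tahar and Warakkagun extended P\'olya's shire theorem to compact translation surfaces and proposed to study the same problem for Fuchsian connections. We find the asymptotic distribution of the zeros of $\nabla^n s$, where $s$ is a meromorphic section of a line bundle on a compact Riemann surface and the connections have poles of arbitrary order. It is the Cauchy measure of a Voronoi diagram plus explicit atoms. For Fuchsian connections we also find the limit set, up to finitely many points. Besides the Voronoi diagram it can contain closed geodesics of zero mass. The proof relies on overconvergence of Taylor series and needs no growth condition at the singularities. It therefore also gives the Voronoi law for every non-entire function holomorphic outside a closed set of capacity zero, and for multivalued functions of this kind on complete translation surfaces.
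\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Historical background}

P\'olya \cite{P1} showed that the zeros of the successive derivatives of a meromorphic function in $\C$ gather on the Voronoi diagram of its poles. R\aa dstr\"om \cite{Rad} and Edrei \cite{Ed} studied limit points of such zeros for wider classes of functions, and Shaw and Prather \cite{SP} treated algebraic singularities. The limit measure was found by B\o gvad and H\"agg \cite{BH} for rational functions, and by H\"agg \cite{Ha} for a class of functions $R_1e^{R_2}$ with $R_1$ rational and $R_2$ polynomial.

Two recent theorems are closest to ours. B\o gvad, Shapiro, Tahar and Warakkagun \cite{BSTW} determine the limit set and the limit measure for the iterates of $T_\omega\colon f\mapsto df/\omega$, where the function $f$ and the $1$-form $\omega$ are meromorphic on a compact Riemann surface. H\"agg and Shapiro \cite{HS} determine the limit measure for the derivatives of $R_1e^{R_2}$ with $R_1$ and $R_2$ both rational. They discover atoms at the essential singularities and also describe the zeros at finer scales. Both proofs rest on asymptotic expansions tailored to the type of singularity. In another direction, \cite{NHKU} treats operators of higher order with constant coefficients.

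In \cite[\S7]{BSTW} the authors propose replacing $T_\omega$ by a Fuchsian connection. They point out the obstacle: the resulting affine surfaces, such as the Hopf torus, need not be complete. We solve this problem, and for the limit measure we also remove the Fuchsian hypothesis.

\subsection{Set-up and main results}

Throughout, Riemann surfaces are connected and $\N=\{0,1,2,\dots\}$. Let $X$ be a compact Riemann surface and $L$ a holomorphic line bundle on $X$. Fix meromorphic connections on $L$ and on the canonical bundle $K_X$, both written $\nabla$, and a meromorphic section $s\not\equiv0$ of $L$. Then $\nabla^ns$ is a meromorphic section of $L\otimes K_X^{\otimes n}$. In a local coordinate $t$ and a holomorphic frame $e_0$, write $\nabla e_0=B\,e_0\,dt$, $\nabla dt=-Q\,dt^2$ and $\nabla^ns=F_n\,e_0\,dt^n$. We have
\begin{equation}\label{eq:rec}
F_{n+1}=F_n'+(B-nQ)F_n .
\end{equation}
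Let $\Sigma$ be the finite set of poles of $s$ and of the two connections, and put $X^*=X\setminus\Sigma$.

\begin{definition}
We denote by $Z_n$ the counting measure of the zeros of $\nabla^ns$ in $X^*$, with multiplicities. The \emph{limit set} $\LL\subset X$ consists of the points all of whose neighbourhoods have positive $Z_n$-measure for infinitely many $n$.
\end{definition}

Near each point of $X^*$ there are an \emph{affine chart} $z$, meaning $\nabla dz=0$, and a flat frame $e$ of $L$. If $s=g(z)e$, then $\nabla^ns=g^{(n)}(z)\,e\,dz^n$. Following \cite{BSTW}, we call $g$ a \emph{Voronoi function}. It is unique up to a constant factor and an affine change of variable.

\begin{definition}\label{def:vor}
For $g$ holomorphic near $z$, let $D_z$ be the disk of convergence of its Taylor series at $z$, and let $\rho(z)$ be its radius. Let $S(z)\subset\partial D_z$ be the set of points across which the sum of this series does not extend holomorphically. The \emph{Voronoi diagram} $\V$ is the set where $S(z)$ has at least two elements. The \emph{Cauchy measure} is
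\[
d\mu=\frac{|a^+-a^-|}{2\pi\rho(z)^2}\,d\mathcal H^1
\qquad\text{on the set where } S(z)=\{a^+,a^-\},\ a^+\ne a^-.
\]
Here $\mathcal H^1$ is length, that is, one-dimensional Hausdorff measure.
\end{definition}

These are the notions of \cite{BSTW}. Both $\V$ and $\mu$ are invariant under affine changes of variable, so they are defined on $X^*$. Along a path of analytic continuation, $\rho$ changes by at most the length of the path. Hence either all Voronoi functions are entire or none is.

On an affine surface a second set appears.

\begin{definition}\label{def:reeb}
A point $a\in S(z_0)$ is \emph{self-similar} if $g(a+\lambda(z-a))=c\,g(z)$ on $D_{z_0}$ for some $0<\lambda<1$ and $c\ne0$. In that case normalise $a=0$ and $z_0=1$. Fourier expansion in $\log z$ gives $g=\sum_{j\in\mathbb Z}c_jz^{\beta_j}$, where the $\beta_j$ are the solutions of $\lambda^{\beta}=c$. Put
\begin{equation}\label{eq:G}
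G(z)=\sum_{j\in\mathbb Z}\frac{c_j}{\Gamma(-\beta_j)}\,z^{\beta_j}.
\end{equation}
The \emph{Reeb locus} $\RR$ is the set of points of $X^*\setminus\overline\V$ whose singular point is self-similar and for which $G$ has a zero on $(0,\infty)$.
\end{definition}

The series \eqref{eq:G} converges at such points by Corollary~\ref{cor:countable} and Lemma~\ref{lem:reeb}. In an affine chart, $\RR$ consists of pieces of rays issuing from $a$.

\begin{definition}\label{def:local}
For $p\in\Sigma$ put
\[
k_p=\max(1,\text{order of the pole of }Q),\qquad
m_p=\max(k_p,\text{order of the pole of }B).
\]
The connections are \emph{Fuchsian} if $m_p=1$ for all $p$. If $k_p=1$, put $\alpha_p=1+\operatorname{Res}_pQ\,dt$. We call $p$ \emph{conical} if $m_p=1$ and $\Re\alpha_p>0$. In that case $z=t^{\alpha_p}$ is an affine chart for a suitable coordinate $t$. We say that $s$ is \emph{locally factorised} at $p$ if $p$ is conical, $\alpha_p$ is rational, and the Voronoi function in this chart is holomorphic at $z=0$. Let $\Sigma_0$ be the set of these points, and $\Sigma_1=\Sigma\setminus\Sigma_0$.
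\end{definition}

\begin{theorem}\label{thm:main}
Assume that the Voronoi functions of $s$ are not entire.

\smallskip\noindent
{\rm(i)} The limit set $\LL$ contains $\overline{\V\cup\RR}$. If the connections are Fuchsian, these two sets coincide, except possibly at the non-conical points of $\Sigma$.

\smallskip\noindent
{\rm(ii)} For arbitrary meromorphic connections,
\[
\frac1nZ_n\longrightarrow\mu+\sum_{p\in\Sigma}(m_p-k_p)\,\delta_p
\]
weakly on $X$. The mass of the Cauchy measure is
\begin{equation}\label{eq:mass}
\mu(X^*)=-\chi(X)+\sum_{p\in\Sigma_1}k_p+\sum_{p\in\Sigma_0}(1-\alpha_p).
\end{equation}
\end{theorem}

\begin{remark}
The setting of \cite{BSTW} is the case where $L$ and its connection are trivial and $\nabla\omega=0$. There our hypothesis follows from theirs, that the principal polar locus is non-empty. The limit measures of \cite{BH,Ha,HS} are the case $X=\mathbb{CP}^1$, $\nabla dz=0$. Details are in \S\ref{sub:special}.
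\end{remark}

Our second result drops compactness, single-valuedness and all conditions on the growth of the function. Recall that a closed set is \emph{polar} if it has zero logarithmic capacity in every chart. Every countable closed set is polar.

\begin{theorem}\label{thm:polar}
Let $\omega\not\equiv0$ be a holomorphic $1$-form on a Riemann surface $Y$ such that the metric $|\omega|$ is complete. Let $\mathcal B\subset Y$ be a closed discrete set containing the zeros of $\omega$, let $\pi\colon Y'\to Y\setminus\mathcal B$ be an unramified covering, and let $E\subset Y'$ be closed and polar. Let $f$ be holomorphic on $Y'\setminus E$. Assume that its Voronoi functions, that is, its expressions in local primitives of $\pi^*\omega$, are not entire. Then
\[
\frac1n\log\Big|\frac{T_{\pi^*\omega}^nf}{n!}\Big|\longrightarrow-\log\rho
\qquad\text{in }L^1_{loc}(Y'\setminus E).
\]
The zero-counting measures of $T_{\pi^*\omega}^nf$, divided by $n$, converge vaguely on $Y'\setminus E$ to $\mu$. The support of $\mu$ is $\overline\V$.
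\end{theorem}

\begin{remark}
In particular, let $f$ be holomorphic on $\C\setminus E$, where $E\neq\emptyset$ is closed and polar and has no removable point. Then, off $E$, the zeros of $f^{(n)}$ are distributed according to the Cauchy measure of the ordinary Voronoi diagram of $E$. This allows essential singularities of infinite order and accumulation points of singularities. The theorem also covers all non-entire solutions of linear differential equations with rational coefficients. The extension outlined in \cite[\S7]{BSTW} allows essential singularities only at the poles of $\omega$, which lie at infinite distance.

Some restriction on the singular set is necessary. For $f=\sum z^{j!}$ and $n=j!+1$, the derivative $f^{(n)}$ vanishes at $0$ to order $(j+1)!-n$, so the normalised measures are unbounded.
\end{remark}

\subsection{A first example: the Hopf torus}

On $X=\C^*/\langle z\mapsto2z\rangle$, with affine chart $z$, take
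\[
f(z)=\sum_{j\in\mathbb Z}\frac{2^jz}{(1+2^jz)^2}.
\]
Its singular points in the plane are $0$ and the points $-2^j$. So $\V$ is the image of the line $\Re z=-3/2$. It has mass $1$, as \eqref{eq:mass} predicts, and it spirals onto the two closed geodesics given by the imaginary axis.

In the right half-plane the nearest singular point is $0$, and it is self-similar. By Rolle's theorem and the relation $f(2z)=f(z)$, every $f^{(n)}$ with $n\geq1$ vanishes somewhere in $[1,2]$. By Theorem~\ref{thm:main}(i), some point of $[1,2]$ is in $\RR$. Hence the whole closed geodesic given by the positive axis lies in $\RR\subset\LL$, although it is disjoint from $\overline\V$. Thus the description of the limit set in \cite{BSTW} does not carry over unchanged.

\subsection{A second example: an irregular pole}

On $\mathbb{CP}^1$ take $B=0$, $Q=1$ and $F_0=1/t$, so that $F_{n+1}=F_n'-nF_n$. An affine chart is $z=e^t$, and $g=1/\log z$. We have $k_0=m_0=1$ and $k_\infty=m_\infty=2$. So there are no atoms, and $\mu$ has mass $1$. The $n-1$ finite zeros of $F_n$ distribute along the curve
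\[
\V=\{t:\ \Re e^t=1/2,\ |\Im t|<\pi/2\}.
\]
It separates the pole $z=1$ from the logarithmic branch point $z=0$.

\subsection{Organisation of the paper}

\begin{itemize}
\item Section~\ref{sec:primer} describes affine charts near the points of $\Sigma$.
\item Section~\ref{sec:vor} identifies $\mu$ with the Riesz measure of $-\log\rho$.
\item Section~\ref{sec:over} gives a criterion for $L^1_{loc}$-convergence and proves Theorem~\ref{thm:polar}.
\item Section~\ref{sec:cells} locates the zeros inside Voronoi cells.
\item Section~\ref{sec:sing} classifies the singular points of Voronoi functions. This classification replaces completeness.
\item Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and Section~\ref{sec:out} lists what remains open.
\end{itemize}

\section{Primer on affine surfaces}\label{sec:primer}

We keep the hypothesis of Theorem~\ref{thm:main}. In particular, no $F_n$ vanishes identically. Fix $p\in\Sigma$ and a coordinate $t$ centred at $p$. The affine charts near $p$ are the non-constant solutions of $z''=Qz'$. A full account of the local models is given by Buff, Ch\'eritat and Tahar \cite{BCT}. We prove the few facts that we need.

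\subsection{Local models of conical points}\label{sub:con}

Let $p$ be conical, $\alpha=\alpha_p$ and $b=\operatorname{Res}_pB\,dt$. Termwise integration gives an affine chart equal to $t^\alpha$ times a unit. Changing $t$ and $e_0$, we may therefore assume that $z=t^\alpha$ and that $e=t^{-b}e_0$ is flat. If $F_0=\sum_{j\ge j_0}c_jt^j$, then
\begin{equation}\label{eq:con}
g(z)=\sum_{j\geq j_0}c_jz^{\beta_j},\qquad
F_n=\alpha^nn!\sum_{j\geq j_0}c_j\binom{\beta_j}{n}t^{j-n},\qquad
\beta_j=\frac{j+b}{\alpha}.
\end{equation}
Suppose that $\beta_j\in\N$ whenever $c_j\ne0$. There are at least two such $j$, since $g$ is not entire. Hence $\alpha$ is rational and $p\in\Sigma_0$.

So if $p\in\Sigma_1$, there is a least index $j_*$ with $c_{j_*}\neq0$ and $\beta_{j_*}\notin\N$. As $z\to0$ with bounded argument, we then have
\begin{equation}\label{eq:exp}
g(z)=P(z)+c\,z^\beta+O(|z|^{\Re\beta+\epsilon}),\qquad c\ne0,\quad\beta\notin\N,\quad\epsilon>0,
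\end{equation}
where $P$ is a polynomial, $\beta=\beta_{j_*}$ and $\epsilon=\Re(1/\alpha)$.

\subsection{Orders of the iterates}

\begin{lemma}\label{lem:ord}
If $p\in\Sigma_1$, then $\ord_pF_n=-m_pn+O(1)$.
\end{lemma}

\begin{proof}
If $m_p\ge2$, then $B-nQ$ has a pole of order exactly $m_p$ for large $n$, and the claim follows from \eqref{eq:rec}. If $p$ is conical, \eqref{eq:con} gives $\ord_pF_n=j_*-n$ for large $n$.

It remains to treat $m_p=1$ with $\Re\alpha_p\le0$. By \eqref{eq:rec}, the sequence $i_n=n+\ord_pF_n$ is non-decreasing, and $i_{n+1}>i_n$ only if $i_n+\operatorname{Res}_pB\,dt=n\alpha_p$. Two such indices $n<n'$ would give $\alpha_p=(i_{n'}-i_n)/(n'-n)>0$. Hence $i_n$ is eventually constant.
\end{proof}

\subsection{Lifting paths near a pole}\label{sub:lift}

Call $p$ \emph{cylindrical} if $k_p=1$ and $\alpha_p=0$. Then $dz$ is a $1$-form with a simple pole, so $z=\log t$ is an affine chart for a suitable $t$.

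Assume now that $p$ is not cylindrical. Then $\psi=(Q+1/t)^{-1}$ has a zero of order exactly $k_p$. For an affine chart $z$, put $y=\psi\,dz/dt$. Then
\[
J:=\frac{dy}{dz}=1+\psi'-\frac\psi t,\qquad J(0)=1,\qquad
\xi:=\frac{dy}{y}=\frac{J\,dt}{\psi}.
\]
Neither $J$ nor $\xi$ depends on the chart. Choose a closed coordinate disk $\Omega$ around $p$ with $\Omega\cap\Sigma=\{p\}$, on which $\psi$ is holomorphic, $\psi$ vanishes only at $p$, and $|J-1|\le1/20$. Since $\xi$ has a pole at $p$, the point $p$ is at infinite distance for the metric $|\xi|$. Let $\Omega'$ be the set of points of $\Omega\setminus\{p\}$ at $|\xi|$-distance more than $21$ from $\partial\Omega$. It is a punctured neighbourhood of $p$.

\begin{lemma}\label{lem:lift}
Let $z$ be an affine chart at $x\in\Omega'$, and put $z_1=z(x)$, $y_1=y(x)$. Consider a path in $\C$ starting at $z_1$, of length at most $8|y_1|$, on which $|y_1+z-z_1|\ge\frac45|y_1|$. Then the inverse of the chart continues along this path with values in $\Omega\setminus\{p\}$.
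\end{lemma}

\begin{proof}
As long as the lifted path exists in $\Omega\setminus\{p\}$, the bound on $J$ gives $|y-(y_1+z-z_1)|\le\frac25|y_1|$, so $|y|\ge\frac25|y_1|$. The $|\xi|$-length of the lift is thus at most $\frac{21}{20}\cdot8\cdot\frac52=21$. So the lift of any initial half-open piece converges to an interior point of $\Omega\setminus\{p\}$. Affine charts are invertible there, and the lift extends.
\end{proof}

\section{Voronoi functions and Cauchy measures}\label{sec:vor}

In Sections~\ref{sec:vor}--\ref{sec:cells}, $g$ is any function holomorphic near $z_0\in\C$ with $\rho(z_0)<\infty$.

\subsection{The local Voronoi diagram}

Let $U$ be an open disk centred at $z_0$, of radius at most $\rho(z_0)/4$. Every $D_z$ with $z\in\overline U$ contains $U$. Two such disks have convex intersection, so $g$ is single-valued on their union. Put
\[
K=\bigcup_{z\in\overline U}S(z).
\]

\begin{definition}\label{def:bypass}
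Let $a\in S(z_0)$ and normalise $a=0$, $z_0=1$. For $r_0>0$ consider the sector
\[
\mathcal S=\{0<|z|<r_0,\ |\arg z|<3\pi/2\}
\]
on the Riemann surface of $\log z$, and place $D_{z_0}$ in $|\arg z|<\pi/2$. We call $a$ \emph{bypassable} if, for some $r_0$ and some closed polar subset $E$ of $\mathcal S$, a holomorphic function on $\mathcal S\setminus E$ agrees with $g$ on $(D_{z_0}\cap\mathcal S)\setminus E$.
\end{definition}

\begin{lemma}\label{lem:K}
The set $K$ is compact. For $z\in\overline U$ we have $\rho(z)=\dist(z,K)$, and $S(z)$ is the set of points of $K$ nearest to $z$. If $a\in S(z)$ is bypassable with $E=\emptyset$, then $a$ is isolated in $K$.
\end{lemma}

\begin{proof}
Since $g$ is single-valued on the union of the disks $D_z$, none of them meets $K$, and so none meets $\overline K$. Let $a\in\overline K\cap\partial D_z$, and fix a point $w$ of the segment $(a,z_0]$ close to $a$. If $a'\in S(z')$ is close enough to $a$, then $w\in D_z\cap D_{z'}$, because $D_{z'}$ contains the interior of the convex hull of $U\cup\{a'\}$.

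If $a\notin S(z)$, then $g$ extends to a disk around $a$, which we may assume contains $w$. So $g$ continues along $[w,a']$, contradicting $a'\in S(z')$. Hence $\overline K\cap\partial D_z=S(z)$. Together with the continuity of $\rho$, this proves the first two assertions.

Suppose that $a$ is bypassable with $E=\emptyset$ and that $a'\ne a$. The segment $[w,a']$ misses $a$, since $a\notin D_{z'}$. It therefore subtends an angle less than $\pi$ at $a$ and lifts to $\mathcal S$. Again $g$ continues along it, a contradiction.
\end{proof}

Identify $\C$ with the Euclidean plane. By Lemma~\ref{lem:K}, the function
\[
\varphi(z)=\tfrac12\big(|z|^2-\rho(z)^2\big)=\max_{a\in K}\big(\langle z,a\rangle-\tfrac12|a|^2\big)
\]
is convex on $U$, and its subdifferential at $z$ is the convex hull of $S(z)$. We say that $z_0$ lies in the \emph{open cell} of $a$ if $\rho(z)=|z-a|$ near $z_0$. Then $S(z)=\{a\}$ near $z_0$.

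\subsection{The Laplacian of $-\log\rho$}

For finite $K$, the next lemma is in \cite{BH,BSTW}.

\begin{lemma}\label{lem:lap}
If $\mathcal H^1(K)=0$, then $\frac1{2\pi}\Delta(-\log\rho)=\mu$ on $U$, and the support of $\mu$ in $U$ is $\overline\V\cap U$.
\end{lemma}

\begin{proof}
Since $\varphi$ is convex, $A=\operatorname{grad}\varphi$ has locally bounded variation. It takes its values in $K$. The absolutely continuous and Cantor parts of the derivative of a map of bounded variation vanish on the preimage of any set of zero length \cite[Proposition~3.92]{AFP}. So $DA$ equals its jump part, which is $(A^+-A^-)\otimes\mathbf n\,d\mathcal H^1$ on the jump set \cite[\S\S3.7, 3.9]{AFP}.

Where $S(z)$ is one point, $A$ is continuous. The points where $S(z)$ has at least three elements are countable, because their subdifferentials have non-empty disjoint interiors. Now let $S(z)=\{a^+,a^-\}$. As $z'\to z$, the values $A(z')$ accumulate only at $a^\pm$, and $\langle A(z')-a^\pm,z'-z\rangle\ge0$ by convexity. Hence $A$ has a jump at $z$, with traces $a^\pm$ and normal $\mathbf n=(a^+-a^-)/|a^+-a^-|$. Taking the trace of $DA$, we get $\Delta\varphi=2\pi\rho^2\mu$.

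Finally, $\operatorname{grad}(-\log\rho)=(A-z)/\rho^2$, and $\rho^{-2}$ is Lipschitz. The product rule gives
\[
\Delta(-\log\rho)=\frac{\Delta\varphi-2}{\rho^2}+\frac{2|A-z|^2}{\rho^4}=\frac{\Delta\varphi}{\rho^2}=2\pi\mu .
\]
If $\mu$ vanishes on an open set, then $\varphi$ is harmonic there, hence differentiable, and the set misses $\V$. Since $\mu$ is carried by $\V$, this identifies the support.
\end{proof}

\section{Overconvergence and convergence in $L^1_{loc}$}\label{sec:over}

We use the following standard facts \cite[Theorem~4.1.9]{Ho}, \cite[Chapter~3]{Ra}. Let $(v_n)$ be subharmonic functions on a domain, locally uniformly bounded above.
\begin{itemize}
\item[(P1)] Either $v_n\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{loc}$ to a subharmonic function $v$. Along this subsequence, $\limsup v_n=v$ almost everywhere, and $\limsup\max_Cv_n\le\max_Cv$ for compact $C$.
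\item[(P2)] The upper semicontinuous regularisation of $\limsup v_n$ is subharmonic or identically $-\infty$. If $\limsup v_n\le M<M'$ on an open set, then $v_n\le M'$ on each compact subset for large $n$ (Hartogs' lemma).
\item[(P3)] A closed polar set has zero length, does not disconnect a domain, and is removable for bounded subharmonic functions.
\end{itemize}
The use of (P1) for zeros of derivatives is well established; see for example \cite{BE}.

\subsection{Deficient points}

\begin{definition}
A point $z_0$ is \emph{deficient} if there are $r>0$ and $R>\rho(z_0)$ such that $\max_{|z-z_0|\le r}|g^{(n)}(z)|\le n!\,R^{-n}$ for infinitely many $n$.
\end{definition}

The set of deficient points is open, because $\rho$ is continuous.

\begin{lemma}\label{lem:def}
If $U$ contains no deficient point, then $u_n=\frac1n\log|g^{(n)}/n!|$ converges to $-\log\rho$ in $L^1_{loc}(U)$.
\end{lemma}

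\begin{proof}
By Cauchy's estimates, (P1) applies to every subsequence of $(u_n)$. Convergence to $-\infty$ would make every point deficient. Let $u$ be a subharmonic limit of a subsequence. The Cauchy--Hadamard formula gives $u\le-\log\rho$ almost everywhere. If $u(z_1)<-\log\rho(z_1)$ at some point $z_1$, then $u<-\log R$ on a closed disk around $z_1$ for some $R>\rho(z_1)$. By (P1), $z_1$ would be deficient. Hence $u=-\log\rho$ almost everywhere.
\end{proof}

\subsection{Bypassable singular points}

At a deficient point, a subsequence of the Taylor polynomials converges unusually fast. We show that it must then converge on a whole circle around a bypassable singular point, which is absurd. The method is that of harmonic majorants in Ostrowski's theory of overconvergence \cite{Bo}. The conflict between gaps in a power series and isolated singular points is a classical theme \cite{P2,Bo}. We give a full proof of the version we need, which allows branching and a polar exceptional set.

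\begin{proposition}\label{prop:key}
If some point of $S(z_0)$ is bypassable, then $z_0$ is not deficient.
\end{proposition}

\begin{proof}
Normalise as in Definition~\ref{def:bypass}, with $r_0<1$. Put $D=D_{z_0}=\{|z-1|<1\}$ and $W=D\cup\mathcal S$. We may assume $E\cap D=\emptyset$. Then $E$ is closed in $W$, and $g$ is holomorphic on $W\setminus E$. Let $P_n$ be the Taylor polynomial of $g$ at $1$ of degree less than $n$. The functions
\[
v_n=\frac1n\log\Big|\frac{g(z)-P_n(z)}{(z-1)^n}\Big|
\]
are subharmonic on $W\setminus E$.

\emph{First step: a general bound.} For each $q>1$, the $j$-th Taylor coefficient of $g$ is $O(q^j)$. Near a point of $D$ we take $q$ so close to $1$ that $q|z-1|<1$. Estimating the tail of the series gives $|g-P_n|\le C(q|z-1|)^n$. Any other point of $W\setminus E$ satisfies $|z-1|\ge1$, since $|\arg z|<3\pi/2$. Near it, $g$ is bounded and $q|z-1|>1$, so $|g-P_n|\le Cn(q|z-1|)^n$. Thus the $v_n$ are locally uniformly bounded above, and $\limsup v_n\le0$.

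\emph{Second step: strict inequality.} Suppose that $z_0$ is deficient, and from now on let $n$ run through the corresponding indices. Taylor's formula with integral remainder gives $|g-P_n|\le(|z-1|/R)^n$ near $1$, with $R>1$. Let $v$ be the regularisation of $\limsup\max(v_n,-1)$. By (P2) and (P3), it extends to a subharmonic function $v\le0$ on $W$. It is negative near $1$. By the maximum principle, $v<0$ everywhere on $W$.

\emph{Third step: an estimate at the vertex.} Fix $r_1<r_0$. On the compact arc $|z|=r_1$, $|\arg z|\le5\pi/4$ we have $v\le-c$ for some $c>0$. Hence
\[
v(re^{i\theta})\le-c\,(r/r_1)^{2/5}\cos(2\theta/5),\qquad 0<r\le r_1,\quad|\theta|\le5\pi/4 .
\]
Indeed, the right side is bounded and harmonic, and the inequality holds on the boundary of this sector away from the vertex. For functions bounded above, one boundary point can be ignored in the maximum principle. Since $r^{2/5}/r\to\infty$, it follows that $v<-3r$ on the arc $C_r=\{|z|=r,\ |\arg z|\le\pi\}$ for all small $r$.

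\emph{Fourth step: conclusion.} Since $E$ has zero length, we can choose such an $r$ with $C_r\cap E=\emptyset$. By (P2), $v_n\le-2r$ on $C_r$ for large $n$. Therefore
\[
|g-P_n|\le\big(e^{-2r}(1+r)\big)^n\le e^{-rn}\qquad\text{on }C_r.
\]
The arc $C_r$ covers the whole circle $|z|=r$. So the polynomials $P_n$ form a uniform Cauchy sequence on this circle, and hence on the disk it bounds. Their limit extends $g$ holomorphically across $0$. This contradicts $0\in S(z_0)$.
\end{proof}

\subsection{Complete translation surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:polar}]
Take a primitive $z$ of $\pi^*\omega$ near a point of $Y'\setminus E$. Let $\Phi$ be its inverse, put $g=f\circ\Phi$, and choose $U$ with $\overline U$ in the domain of $\Phi$. Let $N\subset\C$ be the set of values taken by continuations of $z$ on $Y'$ at points of $E$, and by continuations of $z$ on $Y$ at points of $\mathcal B$. Fundamental groups of surfaces are countable, so $N$ is a countable union of compact polar sets. Thus $\mathcal H^1(N)=0$.

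Let $z_1\in\overline U$ and $a\in S(z_1)$. Almost every open ray from $a$ misses $N$. Choose $w\in U$ with $[w,a)\cap N=\emptyset$. By completeness, a geodesic of $Y$ can be prolonged until it meets $\mathcal B$. So $\Phi$ continues along $[w,a)$ with values in $Y'\setminus E$, and $\pi\circ\Phi$ converges to some $p\in Y$.

In a suitable coordinate at $p$ we have $z-a=t^k$ with $k\ge1$. Hence, for small $r_0$, the map $\pi\circ\Phi$ extends to the part $|z-a|<r_0$ of the Riemann surface of $\log(z-a)$, with values in $Y\setminus\mathcal B$. This part is simply connected, so $\Phi$ extends too, as a local biholomorphism. The function $f\circ\Phi$ is holomorphic off the closed polar set $\Phi^{-1}(E)$. It agrees with $g$ near the segment, and hence, by (P3), on $D_{z_1}\cap\{|z-a|<r_0\}$ minus that set. So $a$ is bypassable.

If $a\notin N$, then $p\notin\mathcal B$ and $\Phi(a)\notin E$, so $g$ would be holomorphic at $a$. Thus $K\subset N$. Proposition~\ref{prop:key} and Lemma~\ref{lem:def} give the convergence in $L^1_{loc}$. The zero-counting measure of $g^{(n)}$ divided by $n$ is $\frac1{2\pi}\Delta u_n$, so Lemma~\ref{lem:lap} gives the rest.
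\end{proof}

\section{Zeros inside Voronoi cells}\label{sec:cells}

In this section $z_0=1$ lies in the open cell of $a=0$. The disks $D_z$ with $z$ near $1$ cover a truncated sector
\[
\mathcal T=\{0<|z|<r_0,\ |\arg z|<\pi/2+3\delta\}
\]
for some small $r_0,\delta>0$. So $g$ is holomorphic on $\mathcal T$.

\subsection{Conical cells}

The following is standard singularity analysis. For rational exponents it corresponds to the uniform version of Orlov's theorem in \cite{BSTW}.

\begin{lemma}\label{lem:con}
If \eqref{eq:exp} holds in $\mathcal T$, then uniformly near $1$,
\[
\frac{g^{(n)}(z)}{n!}=c\binom\beta nz^{\beta-n}\big(1+O(n^{-\epsilon})\big).
\]
In particular, a neighbourhood of $1$ contains no zero of $g^{(n)}$ for large $n$.
\end{lemma}

\begin{proof}
Put $g_1=g-P-cz^\beta$. Since $S(1)=\{0\}$, there is $\eta>0$ such that $g_1$ is holomorphic and $O(|z|^{\Re\beta+\epsilon})$ on $\{|z-1|<1+2\eta,\ |\arg z|<\pi/2+2\delta\}$. For $z$ near $1$, the function $w\mapsto g_1(z(1-w))$ is therefore holomorphic and uniformly $O(|1-w|^{\Re\beta+\epsilon})$ on the fixed domain
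\[
\{|w|<1+\eta,\ |\arg(1-w)|<\pi/2+\delta\}.
\]
A holomorphic function bounded by $|1-w|^\kappa$ on such a domain has Taylor coefficients $O(n^{-\kappa-1})$, with a constant depending only on $\kappa$ and the domain \cite[Theorem~1]{FO}. Hence $z^ng_1^{(n)}(z)/n!=O(n^{-\Re\beta-1-\epsilon})$. On the other hand, $|\binom\beta n|\asymp n^{-\Re\beta-1}$ because $\beta\notin\N$.
\end{proof}

\subsection{Self-similar cells}

\begin{lemma}\label{lem:reeb}
Suppose that $0$ is self-similar. Then \eqref{eq:G} converges on $|\arg z|<\delta$ to a holomorphic function $G\not\equiv0$, and the point $1$ is not deficient. Moreover, $1$ belongs to the limit set of the zeros of the $g^{(n)}$ if and only if $G$ has a zero on $(0,\infty)$.
\end{lemma}

\begin{proof}
The relation $g(\lambda z)=cg(z)$ extends $g$ to the whole sector $|\arg z|<\pi/2+3\delta$. Its Fourier coefficients thus satisfy $|c_j|\le Ce^{-(\pi/2+2\delta)|\Im\beta_j|}$. The $\beta_j$ form an arithmetic progression on a vertical line $\Re\beta=\kappa$. There Stirling's formula gives $|1/\Gamma(-\beta_j)|\le Ce^{(\pi/2+\delta)|\Im\beta_j|}$. So the series converges absolutely and locally uniformly, and $G(\lambda z)=cG(z)$. At most one $\beta_j$ lies in $\N$, and $g$ is not entire, so $G\not\equiv0$.

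Write $1/n=\lambda^{i_n}q_n$ with $i_n\in\N$ and $\lambda<q_n\le1$. Termwise differentiation gives, for large $n$,
\[
c^{-i_n}\frac{(-z)^ng^{(n)}(z)}{(n-1)!}
=\sum_j\frac{c_j\,(q_nz)^{\beta_j}}{\Gamma(-\beta_j)}\cdot\frac{n^{\beta_j}\Gamma(n-\beta_j)}{\Gamma(n)} .
\]
The last factor tends to $1$ for each $j$. Its modulus is at most $n^\kappa\Gamma(n-\kappa)/\Gamma(n)$, which is bounded. By dominated convergence,
\begin{equation}\label{eq:reeb}
c^{-i_n}\frac{(-z)^ng^{(n)}(z)}{(n-1)!}=G(q_nz)+o(1)
\end{equation}
uniformly near $1$. Every point of $[\lambda,1]$ is a limit point of $(q_n)$. The last assertion now follows from Hurwitz's theorem.

For each small $r>0$, the maximum of $|G(qz)|$ over $|z-1|\le r$ has a positive lower bound for $q\in[\lambda,1]$. Since $i_n=O(\log n)$, \eqref{eq:reeb} gives $\max_{|z-1|\le r}|g^{(n)}|/n!\ge n^{-C}(1+r)^{-n}$ for all large $n$. Given $R>1$, we may take $1+r<R$. So $1$ is not deficient.
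\end{proof}

\section{Singular points of Voronoi functions}\label{sec:sing}

We return to the setting of Theorem~\ref{thm:main}. Consider the meromorphic function
\[
h=\frac{s\otimes\nabla^2s}{(\nabla s)^2}
\]
on $X$. In an affine chart it is $H=gg''/(g')^2$. In this section we assume that $h$ is not constant. The constant case is elementary and is treated in \S\ref{sub:const}.

\subsection{A dichotomy}

For maximal immersed disks, results of the following type are due to Veech \cite{Ve} and to Buff, Ch\'eritat and Tahar \cite{BCT}. A disk of convergence need not be immersed, because it can pass over points of $\Sigma_0$, so we give a direct proof. The rescaling along a recurrent incomplete geodesic goes back to Fried \cite{Fr}.

\begin{proposition}\label{prop:dich}
Let $g$ be a Voronoi function at a point of $X^*$ with coordinate $z_0$, and let $a\in S(z_0)$. Then at least one of the following holds.
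\begin{itemize}
\item[(a)] The point $a$ is self-similar.
\item[(b)] The point $a$ is bypassable with $E=\emptyset$. If the connections are Fuchsian, then in addition $g$ has an expansion \eqref{eq:exp} in the variable $z-a$ on the sector $\mathcal S$.
\end{itemize}
\end{proposition}

\begin{proof}
Normalise $a=0$ and $z_0=1$. Put $D=D_{z_0}$, and let $\Phi$ be the inverse of the chart. Then $h\circ\Phi=H$, where $H$ is meromorphic and non-constant on $D$. Only countably many points of $D$ are sent by $H$ to a critical value of $h$ or into $h(\Sigma)$. Choose $w$ near $1$ such that $I=[w,0)$ avoids them.

The map $h$ is a covering off its critical values. Hence $\Phi$ continues along $I$ with values in $X^*$. By analytic continuation, $\Phi$ remains the inverse of an affine chart, and $g$ remains a Voronoi function in this chart. As $z\to0$ on $I$, either $\Phi(z)$ has an accumulation point in $X^*$, or it converges to a point of the finite set $\Sigma$.

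\smallskip
\emph{First case: $\Phi(w_j)\to x\in X^*$ for some $w_j\to0$ on $I$.} Let $\zeta$ be an affine chart with $\zeta(x)=0$. Let $g_*$ be its Voronoi function, and $H_*=g_*g_*''/(g_*')^2$. Near $w_j$, the map $\zeta\circ\Phi$ is an affine map $\gamma_j(z)=a_j+\lambda_jz$, and $g$ is a constant multiple of $g_*\circ\gamma_j$. Also $\gamma_j(w_j)\to0$.

Consequently $|\lambda_j|\rho(w_j)$ tends to the radius of convergence of $g_*$ at $0$, which is finite and positive. We have $\dist(w_j,\partial D)\le\rho(w_j)\le|w_j|$, and these quantities are comparable because $I$ is not tangent to $\partial D$. Therefore $|\lambda_j|\to\infty$, the $a_j$ are bounded, and for large $j$ the disks $\gamma_j(D)$ contain a fixed neighbourhood of $0$. So $g_*$ extends holomorphically to the union of these disks.

Pass to a subsequence and rotate $\zeta$ so that $a_j\to a_*$ and $\arg\lambda_j\to0$. The union then contains the half-plane $\HH=\{\Re(\zeta-a_*)>0\}$. We may also assume that $|\lambda_j|$ is strictly increasing, $|\arg\lambda_j|<\pi/100$ and $\gamma_j(1)\in\HH$ for all $j\geq1$.

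Put $\sigma_j=\gamma_j\gamma_1^{-1}$ for $j\ge2$. The function $g_*\circ\sigma_j$ is a constant multiple of $g_*$ near $\gamma_1(1)$, hence on the convex set $\HH\cap\sigma_j^{-1}\HH$. A word $\sigma$ of length at most six in the $\sigma_j^{\pm1}$ rotates by less than $\pi/2$, as do its subwords. They all send large positive numbers into $\HH$. It follows that $H_*\circ\sigma=H_*$ on $\HH\cap\sigma^{-1}\HH$.

The commutator of $\sigma_i$ and $\sigma_j$ is a translation, say by $\tau$. Conjugating it by $\sigma_l$ shows that $\tau\lambda_1/\lambda_l$ is a period of $H_*$ for every $l\ge2$. A non-constant meromorphic function does not have arbitrarily small periods, so $\tau=0$. The $\sigma_j$ therefore commute and have a common fixed point $\zeta_0$. Since $a_j-\zeta_0=(\lambda_j/\lambda_1)(a_1-\zeta_0)$ is bounded, we get $a_j=\zeta_0=a_*$ for all $j$.

Put $\ell_j=\log(\lambda_j/\lambda_1)$, and $\mathcal G(\upsilon)=g_*(a_*+e^\upsilon)$ for $|\Im\upsilon|<\pi/2$. Translation by $\ell_j$ multiplies $\mathcal G$ by a constant. Suppose that some $\ell_j$ is not real. Then this relation extends $\mathcal G$ to an entire function. For large $l$, the numbers $\ell_j$ and $\ell_l$ are independent over $\mathbb R$. So $\mathcal G'/\mathcal G$ is elliptic, and all its poles have positive residue. It is therefore constant. Then $g_*$ is a multiple of a power of $\zeta-a_*$ and $h$ is constant, contrary to our assumption.

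Hence $\lambda=\lambda_1/\lambda_2$ lies in $(0,1)$. Both $g(z)$ and $g(\lambda z)$ are constant multiples of $g_*(a_*+\lambda_1z)$ on $D$. This proves (a).

\smallskip
\emph{Second case: $\Phi(z)\to p\in\Sigma$.} The point $p$ is not cylindrical, since $I$ has finite length. We use the notation of \S\ref{sub:lift}. As $dy/dz$ is bounded, $y$ has a limit along $I$. This limit is $0$, since otherwise $\Phi(I)$ would reach $p$ with finite $|\xi|$-length. Hence, on a terminal part of $I$,
\begin{equation}\label{eq:yz}
|y-z|\le|z|/20 .
\end{equation}
Let $z_1\in I$ be close to $0$, and let $y_1$ be the value of $y$ there. The circle $|z|=|z_1|$ has length at most $2\pi\cdot\frac{20}{19}|y_1|<8|y_1|$, and on it
\[
|y_1+z-z_1|\ge\tfrac{19}{20}|z_1|\ge\tfrac{19}{21}|y_1|.
\]
By Lemma~\ref{lem:lift}, $\Phi$ continues once around this circle in either direction. Letting $z_1$ vary, we extend $\Phi$ to a truncated sector of opening $4\pi$ bisected by $I$, with values in $\Omega\setminus\{p\}$. This sector is simply connected and contains a sector $\mathcal S$. Pulling back $s$ and a flat frame extends $g$ to it. So $0$ is bypassable with $E=\emptyset$.

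Suppose now that $m_p=1$. Then $y=Ct^{\alpha_p}(1+O(t))$, and \eqref{eq:yz} gives $\alpha_p\log t=\log|z|+O(1)$ along $I$. Since $t\to0$, we get $\Re(1/\alpha_p)>0$, so $p$ is conical. In the coordinate of \S\ref{sub:con}, the affine charts $z$ and $t^{\alpha_p}$ both tend to $0$ along $I$, so they are proportional. Thus $g$ has the form \eqref{eq:con}. Since $0$ is singular, \eqref{eq:exp} holds.
\end{proof}

\begin{corollary}\label{cor:countable}
Let $\overline U$ lie in an affine chart of $X^*$. Then $K$ is countable, every point of $U\setminus\overline\V$ lies in an open cell, and no point of $U$ is deficient.
\end{corollary}

\begin{proof}
Points of type (b) are isolated in $K$ by Lemma~\ref{lem:K}, so they are countable. A point of type (a) is the centre of a homothety $\gamma$ which maps $U$ into $\bigcup_{z\in\overline U}D_z$ and satisfies $H\circ\gamma=H$. Such a map is determined by its values at two given points of $U$. These values lie in two fixed fibres of $H$, which are countable. So $K$ is countable.

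Off $\overline\V$, the unique point of $S(z)$ depends continuously on $z$ and lies in $K$. It is thus locally constant, which gives the second assertion.

The countably many relatively closed sets $\{z\in U:\rho(z)=|z-a|\}$, $a\in K$, cover $U$. By Baire's theorem, the open cells are dense in $U$. They contain no deficient point, by Proposition~\ref{prop:dich} together with Lemma~\ref{lem:reeb} in case (a) and Proposition~\ref{prop:key} in case (b). The set of deficient points is open, so it is empty.
\end{proof}

\subsection{The radius of convergence near a pole}

Let $t$ be a coordinate centred at $p\in\Sigma$. The function $u=\log\big(|dz/dt|/\rho\big)$ does not depend on the affine chart $z$. So it is single-valued and continuous on a punctured neighbourhood of $p$.

\begin{lemma}\label{lem:radius}
If $p\in\Sigma_1$, then $u=(-k_p+o(1))\log|t|$ as $t\to0$.
\end{lemma}

\begin{proof}
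If $p$ is cylindrical, take $z=\log t$. Then $g$ is holomorphic in a left half-plane and $\rho$ is $1$-Lipschitz. So $\rho=\log(1/|t|)+O(1)$, and the claim follows.

Otherwise $u=-\log|\psi|+\log(|y|/\rho)$, and it suffices to show that $\rho\asymp|y|$ on $\Omega'$. Lemma~\ref{lem:lift}, applied to straight segments, gives $\rho\ge|y|/5$.

For the upper bound, fix $x\in\Omega'$ and an affine chart at $x$. Follow the real trajectory of the vector field $-(\psi/J)\,\partial_t$ from $x$. Along it $y=e^{-\tau}y(x)$ at time $\tau\ge0$. So, while it stays in $\Omega$, its image under $z$ has length less than $2|y(x)|$. If it reaches $\partial\Omega$, the Lipschitz property of $\rho$ gives
\[
\rho(x)\le\Big(2+\max_{\partial\Omega}\frac{\rho}{|y|}\Big)|y(x)| .
\]
Suppose that it never reaches $\partial\Omega$. We claim that $\rho(x)\le2|y(x)|$.

If not, its image under $z$ stays in the disk of convergence and tends to an interior point $a$ of that disk. So $h$ tends to $H(a)\in\mathbb{CP}^1$ along the trajectory. The fibres of $h$ are finite, so the trajectory converges. Its limit is a zero of the vector field, and hence is $p$. Let $i$ and $j$ be the local degrees of $h$ at $p$ and of $H$ at $a$. The equation $h(t)=H(z)$ shows that $z-a$ is a convergent Puiseux series in $t$ with leading exponent $i/j$. Hence $Q=z''/z'$ has at most a simple pole, and $\alpha_p=i/j$. Since $g$ is holomorphic at $a$, the form $\nabla s/s=dg/g$ has at most a simple pole, and so does $B$. Thus $p\in\Sigma_0$, a contradiction.
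\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

In \S\ref{sub:meas} and \S\ref{sub:set} we assume that $h$ is not constant.

\subsection{The limit measure}\label{sub:meas}

By Corollary~\ref{cor:countable} and Lemma~\ref{lem:def}, we have $u_n\to-\log\rho$ in $L^1_{loc}$ in every affine chart. By Lemma~\ref{lem:lap}, $Z_n/n\to\mu$ vaguely on $X^*$. It remains to examine the points of $\Sigma$.

Let $p\in\Sigma_1$. On a coordinate disk around $p$, the function
\[
\tilde u_n=\frac1n\log\big|t^{-\ord_pF_n}F_n(t)/n!\big|
\]
is subharmonic with Riesz measure $Z_n/n$. We have $F_n=g^{(n)}(z)\,(dz/dt)^n\,e/e_0$. So by Lemma~\ref{lem:ord}, $\tilde u_n\to\tilde u:=u+m_p\log|t|$ in $L^1_{loc}$ of the punctured disk. By Cauchy's estimates, the $\tilde u_n$ are uniformly bounded above on each circle around $p$, and hence inside it. By (P1), they converge in $L^1_{loc}$ of the full disk to the subharmonic extension of $\tilde u$, and their Riesz measures converge.

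The Riesz mass of $\tilde u$ at $p$ is the limit, as $r\to0$, of its mean over $|t|=r$ divided by $\log r$. By Lemma~\ref{lem:radius}, this mass is $m_p-k_p$.

Let $p\in\Sigma_0$ and $z=t^{\alpha_p}$, so that $g$ is holomorphic near $0$. No point of a punctured neighbourhood of $0$ is deficient. By openness, neither is $0$. So $u_n\to-\log\rho$ in $L^1_{loc}$ near $0$. The limit is bounded, and its Riesz measure therefore has no atom. Hence
\[
\lim_{r\to0}\ \limsup_{n\to\infty}\ \frac1n\#\{\text{zeros of }g^{(n)}\text{ in }|z|\le r\}=0,
\]
with multiplicities counted. A branch of $t^{\alpha_p}$ takes each value at most $\lceil\alpha_p\rceil$ times. So no mass of $Z_n/n$ concentrates at $p$, in agreement with $m_p-k_p=0$. The same formula gives $\ord_0g^{(n)}=o(n)$, and therefore
\begin{equation}\label{eq:ord0}
\ord_pF_n=(\alpha_p-1)n+o(n).
\end{equation}

This proves the weak convergence in (ii). Finally, the degree of $L\otimes K_X^{\otimes n}$ is
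\begin{equation}\label{eq:deg}
\deg L-n\chi(X)=Z_n(X^*)+\sum_{p\in\Sigma}\ord_pF_n .
\end{equation}
Dividing by $n$ and using Lemma~\ref{lem:ord} and \eqref{eq:ord0}, we obtain \eqref{eq:mass}.

\subsection{The limit set}\label{sub:set}

The set $\LL$ is closed. It contains the support of $\mu$, and hence $\V$, by Lemma~\ref{lem:lap}. It contains $\RR$ by Lemma~\ref{lem:reeb}. Assume now that the connections are Fuchsian. We show that a point $x\notin\overline{\V\cup\RR}$ which is conical or lies in $X^*$ is not in $\LL$.

If $x\in X^*$, then $x$ lies in an open cell by Corollary~\ref{cor:countable}. By Proposition~\ref{prop:dich}, either Lemma~\ref{lem:con} or Lemma~\ref{lem:reeb} applies, and $x\notin\LL$.

If $x\in\Sigma_0$, use the chart $z=t^{\alpha_x}$. A punctured disk around $0$ lies in the open cell of a single point $a$. By continuity of $\rho$, so does $0$. Apply Proposition~\ref{prop:dich} at a point close to $0$. By analytic continuation, the self-similarity or the expansion at $a$ also holds for the germ of $g$ at $0$. So Lemma~\ref{lem:con} or Lemma~\ref{lem:reeb} applies at $0$. In the second case, $G$ has no zero on the ray from $a$ through $0$, since otherwise nearby points of this ray would give $x\in\overline\RR$. Hence $x\notin\LL$.

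If $x\in\Sigma_1$ is conical, use the model \eqref{eq:con}. Let $z_1=t_1^\alpha$. Since $\Re(1/\alpha)>0$, we have $|t|\le C|t_1|$ on the sector $0<|z|<3|z_1|$, $|\arg(z/z_1)|<\pi$. So for small $r$, every point of the circle $|t|=r$ lies in the open cell of $0$. By Lemma~\ref{lem:con} and compactness,
\[
F_n=\alpha^nn!\,c_{j_*}\binom{\beta_{j_*}}{n}t^{j_*-n}\,(1+o(1))
\]
uniformly on this circle. For large $n$, the winding number of $F_n$ on it is thus $j_*-n=\ord_xF_n$. By the argument principle, $F_n$ has no zero in $0<|t|\le r$. This proves (i).

\subsection{The case of constant $h$}\label{sub:const}

Here $(g/g')'=1-h$. Since $g$ is not entire, $g=C(z-a)^\beta$ with $\beta\notin\N$. No derivative of $g$ has a zero. So $Z_n=0$, $\mu=0$ and $\LL=\V=\RR=\emptyset$, and \eqref{eq:ord0} holds.

Write $\nabla s/s=\eta\,dt$ near $p\in\Sigma$. Then $\eta=\beta z'/(z-a)$, which gives $Q=\eta/\beta+\eta'/\eta$, while $B=\eta-F_0'/F_0$. Hence $m_p=k_p$. Formula \eqref{eq:mass} follows from \eqref{eq:deg} as before. The proof of Theorem~\ref{thm:main} is complete. \qed

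\subsection{Earlier results as special cases}\label{sub:special}

Take $L$ trivial, $\nabla f=df$ and $\nabla\omega=0$, so that $\nabla^nf=(T_\omega^nf)\,\omega^n$. Then $m_p=1$ and $\alpha_p=1+\ord_p\omega$. The set $\Sigma_1$ consists of the principal polar locus of \cite{BSTW} and the poles of $\omega$. The first case in the proof of Proposition~\ref{prop:dich} cannot occur, because the $\lambda_j$ are then all equal. So Lemma~\ref{lem:con} applies in every open cell, and $\RR=\emptyset$. Away from the poles of $\omega$, part (i) thus gives the limit set of \cite{BSTW}.

At a pole of $\omega$ of order $d_p$, Lemma~\ref{lem:ord} gives $\ord_pT_\omega^nf=(d_p-1)n+O(1)$. At a point of $\Sigma_0$ the order is $o(n)$ by \eqref{eq:ord0}. Adding these zeros to $Z_n$ yields the limit $\mu+\sum(d_p-1)\delta_p$, which is the measure of \cite{BSTW} before normalisation.

For the derivatives of $R_1e^{R_2}$, take $X=\mathbb{CP}^1$, $\nabla dz=0$, the connection $d+dR_2$ on the trivial bundle, and $s=R_1$. A pole of $R_2$ of order $m$, finite or not, has $m_p-k_p=m$. This gives the fixed-scale law of \cite{HS}.

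\section{Outlook}\label{sec:out}

\noindent
{\bf 1.} (Limit sets at irregular poles) For non-Fuchsian connections we determine the limit measure, but for the limit set we prove only an inclusion. Further curves of zero mass do occur. For $z^{-1}e^{-1/z}$, P\'olya found the positive axis, and \cite{HS} describes such curves for $R_1e^{R_2}$ away from certain transition loci. Their description for an irregular affine structure remains open.

\medskip\noindent
{\bf 2.} (Larger singular sets) Polarity enters Proposition~\ref{prop:key} when $v$ is extended across $E$, whereas Lemma~\ref{lem:lap} needs only zero length. We do not know whether Theorem~\ref{thm:polar} holds for every closed set $E$ of zero length.

\end{document}
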